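\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\begin{document}

\begin{center}
{\Large\bf On matrices over nil algebras of bounded index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be an associative algebra of characteristic zero satisfying $x^n=0$.
The $2\times 2$ matrices over $A$ satisfy $X^{2n}=0$. We show that the exponent
$2n$ is best possible for all large $n$. Hence the Vandermonde construction,
conjectured by Kuzmin to be extremal for the nilpotency index, is not extremal
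for the nil index of matrices. An application to matrix invariants is given.
\end{abstract}

\centerline{Mathematics Subject Classification: 16R10, 16R30, 16N40}

\section{Introduction}

The field $F$ has characteristic zero, and algebras are associative and need
not have a unit. By the theorem of Dubnov, Ivanov, Nagata and Higman, an algebra
satisfying $x^n=0$ is nilpotent, see~\cite{DF}. Let $d(n)$ be the least $m$ such
that $A^m=0$ for all these algebras. Kuzmin~\cite{Ku} and Razmyslov~\cite{Ra}
proved, respectively, the two inequalities
\[
n(n+1)/2\le d(n)\le n^2,
\]
and Kuzmin conjectured that the first is an equality. This is known for
$n\le4$~\cite{VL}. Goel~\cite{Go} recently obtained $d(n)\le n^2-2$ for $n\ge3$.

Let $\nu_k(n)$ be the least $m$ such that $M_k(A)$ satisfies $X^m=0$ whenever
$A$ satisfies $x^n=0$. Then
\[
n=\nu_1(n)\le\nu_2(n)\le\nu_3(n)\le\cdots\le d(n),
\]
and superdiagonal matrices show that $\nu_k(n)=d(n)$ for $k\ge d(n)$.
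K\"othe's problem is equivalent to the question whether $M_2(A)$ is nil for
every nil ring $A$~\cite{Kr}. Finding $\nu_2(n)$ is the quantitative form of
that question for algebras of bounded index.

For $k\le n$ we have
\begin{equation}\label{bounds}
nk-\binom k2\le\nu_k(n)\le nk .
\end{equation}
The upper bound follows from Procesi's embedding theorem~\cite{Pr2}. The lower
bound comes from a Vandermonde determinant, and for $k=n$ it is Kuzmin's bound.
Short proofs of both are included below. Kuzmin's conjecture asserts that this
construction is optimal for large matrices. We show that for $2\times2$ matrices
and large $n$ it is the upper bound in~(\ref{bounds}) that is attained.

\section{The main results}

\begin{thm}\label{main}
If $n\ge4400$ then $\nu_2(n)=2n$. Thus there are an algebra $A$ satisfying
$x^n=0$ and a matrix $X\in M_2(A)$ with $X^{2n-1}\ne0$.
\end{thm}

Some condition on $n$ is necessary, since $\nu_2(2)=d(2)=3$. We have not tried
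to optimize the number $4400$.

\begin{cor}\label{inv}
Let $n\ge4400$ and let $Z_{11},Z_{12},Z_{21},Z_{22}$ be generic $n\times n$
matrices. Then the invariant
\[
\det\begin{pmatrix}Z_{11}&Z_{12}\\ Z_{21}&Z_{22}\end{pmatrix}
\]
of simultaneous conjugation is not a polynomial in invariants of smaller degree.
\end{cor}

These results do not decide Kuzmin's conjecture, and they do not determine
$\nu_k(n)$ for $k\ge3$.

Section~\ref{crit} reduces lower bounds for $\nu_k(n)$ to the construction of
commutative polynomials obeying certain degree conditions, and
Section~\ref{ex} proves~(\ref{bounds}). In Section~\ref{two} we compare the
conditions attached to two complementary sets of variables. Their common
consequences come from two algebras, $M_2(F)$ and $M_{1,1}$.
Section~\ref{first} gives polynomials satisfying these common consequences, and
Section~\ref{corr} corrects them until all the conditions hold.
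Corollary~\ref{inv} is proved in Section~\ref{app}.

\section{Cyclic polynomials}\label{crit}

Let $[K]=\{1,\dots,K\}$ and let $\Cy$ be the set of $K$-cycles in $S_K$.
Consider cyclic words (words up to rotation) of length $N$ in the letters
$x,y_1,\dots,y_K$, in which each $y_i$ occurs exactly once. Each has a unique
expression
\[
[\sigma,a]=y_1x^{a_1-1}\,y_{\sigma(1)}x^{a_{\sigma(1)}-1}\,
y_{\sigma^2(1)}x^{a_{\sigma^2(1)}-1}\cdots,
\]
where $\sigma\in\Cy$, $a_i\ge1$ and $\sum a_i=N$. A {\bf cyclic polynomial} is a
linear combination $\varphi=\sum\varphi(\omega)\omega$ of these words. We use it
in three ways.
\begin{enumerate}
\item The coefficient function $\varphi(\cdot)$ is a linear functional on the
free algebra. It is invariant under rotation and is zero on all other words.
\item For matrices $x,y_i$ we put
$\varphi\langle x,y\rangle=\sum\varphi(\omega)\tr\omega(x,y)$.
\item We encode $\varphi$ by the family $W=(W_\sigma)_{\sigma\in\Cy}$, where
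\[
W_\sigma=\sum_a\varphi([\sigma,a])\,w_1^{a_1}\cdots w_K^{a_K}.
\]
Every family of forms of degree $N$ divisible by $w_1\cdots w_K$ arises so.
\end{enumerate}

Take $x=\diag(\theta_1,\dots,\theta_m)$ and matrix units $y_i=e_{p(i)q(i)}$.
Then
\begin{equation}\label{eval}
\varphi\langle x,y\rangle=
\sum_{\sigma\in\Cy:\ p\circ\sigma=q}
\frac{W_\sigma}{w_1\cdots w_K}(\theta_{q(1)},\dots,\theta_{q(K)}).
\end{equation}

\begin{defn}
Let $\emptyset\ne T\subseteq[K]$. Two cycles lie in the same {\bf $T$-class} if
they agree on $[K]\setminus T$. For a $T$-class $\kappa$ put
\[
(S_TW)_\kappa=\sum_{\sigma\in\kappa}W_\sigma\big|_{w_i=t\ (i\in T)} .
\]
The set $T$ is {\bf good} for $W$ if all the $(S_TW)_\kappa$ have degree at most
$n$ in $t$. Otherwise it is {\bf bad}.
\end{defn}

In other words, the $T$-class of $\sigma$ is obtained by cutting the cycle after
each element of $T$ and joining the pieces in all cyclic orders.

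\begin{lem}\label{deg}
Assume that every nonempty $T$ is good for $W$. Let $x,y_1,\dots,y_K$ be
$m\times m$ matrices and let $g=\diag(\tau,1,\dots,1)$. Then
$\varphi\langle xg,y_1g,\dots,y_Kg\rangle$ has degree at most $n$ in $\tau$.
\end{lem}

{\it Proof.} We may take $F$ algebraically closed. By density we may assume that
$x_{11}\ne0$ and that the Schur complement $x'$ of $x_{11}$ in $x$ has distinct
eigenvalues. Let $O=F[[\tau^{-1}]]$. We diagonalize $xg$ by Hensel's lemma.

Modulo $\tau^{-1}$, the matrix $\tau^{-1}xg$ has the simple eigenvalue $x_{11}$,
with the first column of $x$ as eigenvector. This lifts to an eigenvector
$v_1\in O^m$ of $xg$, with eigenvalue $\theta_1\in\tau O$.

The polynomial $\det(\theta g^{-1}-x)\in O[\theta]$ reduces to
$-x_{11}\det(\theta-x')$. So it has simple roots $\theta_2,\dots,\theta_m\in O$.
There are corresponding kernel vectors $v'_j\in O^m$ whose last $m-1$
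coordinates reduce to an eigenbasis of $x'$. Then $v_j=g^{-1}v'_j$ is an
eigenvector of $xg$ for $\theta_j$.

The matrix $h=(v_1,\dots,v_m)$ reduces to an invertible block triangular matrix,
so $h\in GL_m(O)$, and $h^{-1}xgh=\diag(\theta_1,\dots,\theta_m)$. The first
column of $gh$ lies in $\tau O^m$ and the other columns lie in $O^m$. The same
therefore holds for each $h^{-1}y_igh$.

Expand the matrices $h^{-1}y_igh$ in matrix units, and consider the term indexed
by $p,q$. Put $T=q^{-1}(1)$. The product of the matrix entries lies in
$\tau^{|T|}O$. If $T\ne\emptyset$, the sum in~(\ref{eval}) runs over a union of
$T$-classes, so its degree in $\theta_1$ is at most $n-|T|$. If $T=\emptyset$,
it does not involve $\theta_1$. Hence every term lies in $\tau^nO$.\eop

\begin{prop}\label{criterion}
Assume that every nonempty $T$ is good for $W$. Then for all nonempty words
$v_0,\dots,v_n$,
\begin{equation}\label{sym}
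\sum_{\pi\in S_n}\varphi(v_0v_{\pi(1)}\cdots v_{\pi(n)})=0 .
\end{equation}
If in addition $\varphi\langle x^\circ,y^\circ\rangle\ne0$ for some $k\times k$
matrices $x^\circ,y_i^\circ$, then $\nu_k(n)\ge N$.
\end{prop}

{\it Proof.} We may assume that $v_0\cdots v_n$ has length $N$ and contains each
$y_i$ once. Form a directed graph from $n+1$ closed paths that spell
$v_0,\dots,v_n$, start at the vertex $1$ and are otherwise disjoint. To each
edge attach its matrix unit multiplied by a new indeterminate. For each letter
substitute the sum of these matrices over the edges with that label.

The coefficient in $\varphi\langle x,y\rangle$ of the product of all the
indeterminates is a sum over the Eulerian circuits of the graph. It equals the
left side of~(\ref{sym}). Multiplying all the matrices on the right by $g$
multiplies this coefficient by $\tau^{n+1}$. By Lemma~\ref{deg} it is zero.

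Let $J$ be the T-ideal of $x^n$ in the free algebra without unit, and let $A$ be
the quotient. The ideal $J$ is spanned by the elements
$u\,(\sum_\pi v_{\pi(1)}\cdots v_{\pi(n)})\,u'$, where $u,u'$ are possibly empty
words. So~(\ref{sym}) gives $\varphi(zJ)=0$ for every letter $z$. Put
\begin{equation}\label{X}
X=x\otimes x^\circ+\sum_i y_i\otimes y_i^\circ ,
\end{equation}
a $k\times k$ matrix over the free algebra. Each of our cyclic words has $N$
distinct rotations, so
\begin{equation}\label{trX}
\varphi(\tr X^N)=N\,\varphi\langle x^\circ,y^\circ\rangle\ne0 .
\end{equation}
Hence some entry of $X^{N-1}$ is not in $J$, that is, $X^{N-1}\ne0$ in
$M_k(A)$.\eop

\section{The two elementary bounds}\label{ex}

\begin{example}
Let $K=k\le n$. For one cycle $\sigma$ put
\[
W_\sigma=(w_1\cdots w_k)^{n-k+1}\prod_{i<j}(w_i-w_j),
\]
and let the other members of the family be zero. Each variable has degree $n$,
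and $S_TW=0$ when $|T|\ge2$. So every $T$ is good. By~(\ref{eval}), $\varphi$ is
nonzero on $M_k(F)$. Hence $\nu_k(n)\ge nk-\binom k2$.
\end{example}

For $k=n$ this is a form of Kuzmin's lower bound~\cite{Ku}; see also~\cite{Do}.

\begin{lem}\label{upper}
$\nu_k(n)\le nk$.
\end{lem}

{\it Proof.} An entry of $X^{nk}$ is a sum over the walks of length $nk$ on $k$
vertices with given ends. Group the walks by their multisets of edges. In each
group some fixed vertex is visited at least $n+1$ times. Let $S_n$ permute the
first $n$ excursions from that vertex. The sum over an orbit is a multiple of an
element $u\,(\sum_\pi v_{\pi(1)}\cdots v_{\pi(n)})\,u'$, which is zero in
$A$.\eop

\section{Complementary sets}\label{two}

Let $E=E_0\oplus E_1$ be the Grassmann algebra on $\xi_1,\xi_2,\dots$. The
algebra $M_{1,1}$ consists of the $2\times2$ matrices with diagonal entries in
$E_0$ and off-diagonal entries in $E_1$. Its supertrace, the difference of the
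diagonal entries, vanishes on commutators. So cyclic words can be evaluated on
$M_{1,1}$ with the supertrace in place of the trace.

Let $[K]=T\sqcup R$ with $T,R$ nonempty. Denote by $U(T,R)$ the space of
functions on $\Cy$ that are constant on every $T$-class and on every $R$-class.
For $T'\subseteq[K]$ put
\[
\Gamma=\Gamma(T,T')=\{\sigma\in\Cy\mid\sigma(T)=T'\}.
\]
This is a union of $T$-classes and also a union of $R$-classes. Define
$p,q:[K]\to\{1,2\}$ by $p^{-1}(1)=T'$ and $q^{-1}(1)=T$, and regard $i$ as an
edge from $p(i)$ to $q(i)$. Then $\Gamma$ is the set of Eulerian circuits of
this graph.

Substitute $y_i=e_{p(i)q(i)}$ for the loops and $y_i=\xi_ie_{p(i)q(i)}$ for the
other edges. For $\sigma\in\Gamma$, the supertrace of
$y_1y_{\sigma(1)}y_{\sigma^2(1)}\cdots$ is a sign $\varepsilon_\Gamma(\sigma)$
times the product of these $\xi_i$ in increasing order. Put
$\varepsilon_\Gamma=0$ outside $\Gamma$, and let $1_\Gamma$ be the indicator
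function of $\Gamma$.

\begin{lem}\label{span}
The functions $1_\Gamma$ and $\varepsilon_\Gamma$, for all $T'$, span $U(T,R)$.
\end{lem}

{\it Proof.} Excursions from the vertex $v$ evaluate to elements of $E_0e_{vv}$,
and these commute. So $\varepsilon_\Gamma\in U(T,R)$, and clearly
$1_\Gamma\in U(T,R)$.

Call two cycles connected if they are joined by a chain of $T$-classes and
$R$-classes. Fix a nonempty $\Gamma$. Let $B$ be the set of edges from $1$ to
$2$, and $C$ the set of edges from $2$ to $1$. Then $|B|=|C|=j\ge1$. A circuit
with its loops deleted is described by its successor maps $\pi:C\to B$ and
$\rho:B\to C$. These are bijections, and $\pi\rho$ is a $j$-cycle.

Within a $T$-class, $\rho$ is fixed, while $\pi$ can be replaced by any $\pi'$
for which $\pi'\rho$ is a $j$-cycle, and the loops at $1$ can be placed
arbitrarily. The corresponding statement holds for $R$-classes. Hence all the
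circuits with a given $\pi$ are connected.

Let $\gamma$ be a $3$-cycle on $B$. Choose a $j$-cycle $\beta$ such that
$\gamma\beta$ is a $j$-cycle; this only prescribes the cyclic order in $\beta$
of the three points moved by $\gamma$. We can replace $\rho$ by $\pi^{-1}\beta$
and then $\pi$ by $\gamma\pi$. The $3$-cycles generate the alternating group, so
$\Gamma$ has at most two connected components, and only one if $j=1$.

If $j\ge2$, interchanging two edges of $B$ in a circuit changes the sign
$\varepsilon_\Gamma$. So in that case $1_\Gamma$ and $\varepsilon_\Gamma$ are
linearly independent, and the lemma follows.\eop

For a function $u$ on $\Cy$ we write
\[
\langle u,W\rangle_{T,R}=\sum_{\sigma\in\Cy}u(\sigma)\,
W_\sigma\big|_{w_i=t\ (i\in T),\ w_i=s\ (i\in R)}\ \in F[t,s].
\]

\section{A first approximation}\label{first}

From now on
\[
K=26,\qquad b=K^2/4=169,\qquad n\ge4400,\qquad N=2n .
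\]

\begin{defn}
A family $W$ of forms of degree $2n$ is {\bf admissible} if
\begin{enumerate}
\item[(A)] every variable has exponent at least $b$ in every monomial of $W$;
\item[(B)] $S_{[K]}W=0$;
\item[(C)] $\langle u,W\rangle_{T,R}\in F\,t^ns^n$ whenever $[K]=T\sqcup R$ with
$T,R$ nonempty and $u\in U(T,R)$;
\item[(D)] $\langle1_\Gamma,W\rangle_{T,R}\ne0$ for some such $T,R$ and some
$\Gamma=\Gamma(T,T')$.
\end{enumerate}
\end{defn}

\begin{prop}\label{start}
An admissible family exists.
\end{prop}

{\it Proof.} The polynomial $H=[[[z_1,z_2],[z_3,z_4]],z_5]$ vanishes on
$M_{1,1}$; compare Popov~\cite{Po}. Indeed, a commutator in $M_{1,1}$ has equal
diagonal entries, and the commutator of two such matrices is central. On the
other hand $H$ is not an identity of $M_2(F)$, as $sl_2$ is simple. Consider the
multilinear expression in $13$ variables
\[
f=z_0\,H(z_1,\dots,z_5)\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\,
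u_{\pi(1)}z_6u_{\pi(2)}z_7u_{\pi(3)}z_8u_{\pi(4)} .
\]
The last factor, a Capelli polynomial, is not an identity of $M_2(F)$, and the
algebra of generic matrices is a domain~\cite{DF}. Hence $\tr f$ is not
identically zero on $M_2(F)$.

Let $\mathcal K$ be the span of the polynomials obtained from $f$ by
substituting nonempty words. All its elements vanish on $M_{1,1}$. We use
Razmyslov's method of absorbing traces~\cite{Ra2}. Left multiplication by $z$ on
$M_2(F)$ has trace $2\tr z$, and $f$ alternates in four variables. So on
$M_2(F)$
\[
2\tr(z)\,f=\sum_{i=1}^4 f\big|_{u_i\mapsto zu_i}.
\]
Thus the functions $\tr G$ on $M_2(F)$, with $G\in\mathcal K$, are closed under
multiplication by traces of words.

Let $\bar y=\tr(y)-y$ be the adjugate of a $2\times2$ matrix, and put
\[
c(y_1,\dots,y_{26})=\tr f(\bar y_{14}y_1,\ \bar y_{15}y_2,\ \dots,\
\bar y_{26}y_{13}).
\]
This is a nonzero multilinear function on $M_2(F)$. For invertible $g$,
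replacing every $y_i$ by $y_ig$ conjugates each argument by $g$ and multiplies
it by $\det g$. Therefore, for all $g$,
\begin{equation}\label{semi}
c(y_1g,\dots,y_{26}g)=(\det g)^{13}c(y).
\end{equation}

Write $n=13e+r$ with $0\le r<13$. Since $2\det x=(\tr x)^2-\tr x^2$, there is
$G\in\mathcal K$, multilinear in the $y_i$ and of degree $2r$ in $x$, such that
$\tr G=(\det x)^rc(y)$ on $M_2(F)$. Substitute $y_ix^{e-1}$ for each $y_i$ in
$G$, and let $\varphi$ be the resulting cyclic polynomial. It has degree $2n$
and vanishes on $M_{1,1}$. By~(\ref{semi}),
\[
\varphi\langle x,y\rangle=(\det x)^{n-13}c(y)\qquad\mbox{on }M_2(F).
\]
Its family $W$ satisfies (A), since all the exponents are at least $e\ge b$.

Take $x=\diag(t,s)$ and $y_i=e_{p(i)q(i)}$, and let $T=q^{-1}(1)$. Taking $g$
diagonal in~(\ref{semi}) shows that $c(y)=0$ unless $|T|=13$. When $p=q=1$
identically, (\ref{eval}) now gives (B). When $T$ and $R$ are nonempty it gives
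\[
\langle1_\Gamma,W\rangle_{T,R}=c(y)\,t^ns^n .
\]
Since $c$ is nonzero on some matrix units, (D) holds. Finally, evaluate
$\varphi$ on $M_{1,1}$ at $x=\diag(t,s)$ and the $y_i$ of Section~\ref{two}.
This gives $\langle\varepsilon_\Gamma,W\rangle_{T,R}=0$, and (C) follows from
Lemma~\ref{span}.\eop

\section{Removing the bad sets}\label{corr}

\begin{lem}\label{step}
Let $W$ be admissible and let $T$ be bad for $W$. There is an admissible family
$W'$ for which $T$ is good, and such that every set which is good for $W$ and
not contained in $T$ is good for $W'$.
\end{lem}

{\it Proof.} By (B), $R=[K]\setminus T$ is nonempty. Write $w_T$ and $w_R$ for
the two sets of variables. For a $T$-class $\kappa$ write
\[
(S_TW)_\kappa=\sum_m t^mf_{m,\kappa}(w_R),
\]
where $f_{m,\kappa}$ is a form of degree $2n-m$. Below, $m$ ranges over the
integers $m>n$ for which some $f_{m,\kappa}$ is nonzero.

{\bf Step 1.} We find forms $g_{m,\sigma}(w_R)$ of degree $2n-m$, with all
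exponents at least $b$, such that
\begin{equation}\label{lift}
\sum_{\sigma\in\kappa}g_{m,\sigma}=f_{m,\kappa},\qquad
\sum_{\sigma\in\kappa'}g_{m,\sigma}(1,\dots,1)=0
\end{equation}
for all $T$-classes $\kappa$ and all $R$-classes $\kappa'$.

First consider the equations
\[
\sum_{\sigma\in\kappa}\alpha_\sigma=f_{m,\kappa}(1,\dots,1),\qquad
\sum_{\sigma\in\kappa'}\alpha_\sigma=0
\]
in scalar unknowns. The linear dependences among their left sides are given by
the functions $u\in U(T,R)$. So the system is solvable provided that
$\sum_\kappa u(\kappa)f_{m,\kappa}(1,\dots,1)=0$ for each such $u$. This sum is
the coefficient of $t^ms^{2n-m}$ in $\langle u,W\rangle_{T,R}$, and it vanishes
by (C). Fix a solution $(\alpha_\sigma)$.

Let $g'_\sigma=f_{m,\kappa}/|\kappa|$, where $\kappa$ is the $T$-class of
$\sigma$. Let $\mu$ be a monomial occurring in some $f_{m,\kappa}$. By (A), the
forms
\[
g_{m,\sigma}=g'_\sigma+\big(\alpha_\sigma-g'_\sigma(1,\dots,1)\big)\mu
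\]
have the required properties.

{\bf Step 2.} Put
\[
D=\prod_{i\in T,\ j\in R}(w_i-w_j),\qquad \delta=|T||R|\le b,\qquad
h=n-\delta+1 .
\]
Setting all of $w_T$ equal to $t$ turns $D$ into a polynomial $P$ which is monic
of degree $\delta$ in $t$. Divide $t^{m-h}$ by $P$:
\[
t^{m-h}=P\sum_{l\ge0}t^lq_{m,l}(w_R)+r_m,\qquad\deg_tr_m<\delta .
\]
We have $h\ge n-168\ge25b\ge|T|b$. So for each $l\ge0$ there is a monomial
$\mu_l$ in $w_T$ of degree $h+l$ with all exponents at least $b$. Define
\[
Q_m=D\sum_l\mu_l(w_T)\,q_{m,l}(w_R).
\]
This is a form of degree $m$, and each of its monomials has degree at least $h$
in $w_T$. Moreover
\begin{equation}\label{Q}
Q_m\big|_{w_i=t\ (i\in T)}=t^m-t^hr_m,\qquad\deg_t(t^hr_m)\le n .
\end{equation}

{\bf Step 3.} Put $V_\sigma=\sum_mg_{m,\sigma}Q_m$ and $W'=W-V$. The family $V$
satisfies (A), hence so does $W'$. By~(\ref{lift}) and~(\ref{Q}), $S_TV$ and
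$S_TW$ have the same terms of degree greater than $n$ in $t$. So $T$ is good
for $W'$.

Every set $L\not\subseteq T$ is good for $V$. There are three cases.
\begin{enumerate}
\item $L$ meets both $T$ and $R$. Identifying the variables of $L$ kills $D$, so
$S_LV=0$.
\item $L=R$. The forms $Q_m$ do not depend on $\sigma$, and
$g_{m,\sigma}(s,\dots,s)=s^{2n-m}g_{m,\sigma}(1,\dots,1)$. So $S_RV=0$
by~(\ref{lift}).
\item $L$ is a proper subset of $R$. A monomial of $V$ has degree at most
$2n-h<n+b$ in $w_R$, and a variable indexed by $R\setminus L$ contributes at
least $b$ to this. So the degree in the variables of $L$ is less than $n$.
\end{enumerate}
Hence such a set is good for $W'$ if it is good for $W$.

Case 1 with $L=[K]$ gives (B) for $W'$. For (C) and (D) it suffices to show that
$\langle u,V\rangle_{L,L'}=0$ whenever $[K]=L\sqcup L'$ with $L,L'$ nonempty and
$u\in U(L,L')$. If $\{L,L'\}=\{T,R\}$, this follows from $S_RV=0$. Otherwise one
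of $L,L'$ meets both $T$ and $R$, and the substitution kills $D$.\eop

{\bf The proof of Theorem~\ref{main}.} Start with the family of
Proposition~\ref{start}, and apply Lemma~\ref{step} repeatedly, each time to a
bad set of largest size. Each application reduces the number of bad sets of
that size, and any new bad set is smaller. So after finitely many steps we reach
an admissible family for which every nonempty set is good.

By (D) and~(\ref{eval}), its cyclic polynomial $\varphi$ is nonzero on $M_2(F)$.
Proposition~\ref{criterion} gives $\nu_2(n)\ge2n$, and Lemma~\ref{upper} gives
the opposite inequality.\eop

\section{Matrix invariants}\label{app}

We use the theorem of Procesi and Razmyslov~\cite{Pr,Ra}. The invariants of
$n\times n$ matrices are generated by the traces of nonempty words. The ideal of
relations among these traces is generated by the elements
\[
\sum_{\pi\in S_{n+1}}\operatorname{sgn}(\pi)\,\tr_\pi(v_0,\dots,v_n),
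\]
where the $v_i$ are nonempty words and $\tr_\pi$ is the product of the traces
taken along the cycles of $\pi$.

{\bf The proof of Corollary~\ref{inv}.} Let $\varphi$ be the cyclic polynomial
just constructed. Define a linear functional on formal trace polynomials by
sending $\tr v$ to $\varphi(v)$, and sending constants and all products of two
or more traces to zero. The $(n+1)$-cycles all have the same sign, so
by~(\ref{sym}) this functional kills the relations. It therefore defines a
functional on the invariants of generic $n\times n$ matrices
$x,y_1,\dots,y_{26}$, which vanishes on products of invariants of positive
degree.

Regard the matrix $X$ of~(\ref{X}), with $k=2$, as a $2n\times2n$ matrix. By
Newton's formulas,
\[
\det X\equiv-\frac1{2n}\tr X^{2n}
\]
modulo such products. By~(\ref{trX}) the functional is nonzero on $\det X$. So
$\det X$ is not a polynomial in invariants of smaller degree. Since $X$ is
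obtained from $(Z_{ij})$ by a linear substitution, the same holds for
$\det(Z_{ij})$.\eop

\end{document}
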